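\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of Ricard's theorem on $t$-gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Ricard's description of the von Neumann
algebra generated by $n$ $t$-gaussians, for all $t>0$ and $2\le n<\infty$.
It rests on an explicit operator that intertwines the rescaled
$t$-gaussians with a free semicircular system.
\end{abstract}

\section{Introduction}

Voiculescu realized the free group factor $L(\mathbb F_n)$ as the von
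Neumann algebra generated by $n$ semicircular operators on the full Fock
space (see \cite{VDN}). One can deform these operators by changing the
scalar product, and then ask whether the algebra changes too. The
$q$-gaussians of Bo\.zejko and Speicher \cite{BS} are the best known
example. The $t$-gaussians of Bo\.zejko and Wysocza\'nski \cite{BW} come
from a simpler change, in which the scalar product of tensors of length
$k\ge1$ is multiplied by $t^{k-1}$. They belong both to the theory of
interacting Fock spaces \cite{AB} and to that of conditional freeness
\cite{BLS}.

Let $\Gamma_{t,n}$ be the von Neumann algebra generated by $n$
$t$-gaussians, so that $\Gamma_{1,n}\cong L(\mathbb F_n)$. Wysocza\'nski
\cite{W} showed that $\Gamma_{t,\infty}$ is a factor of type $I_\infty$ for
$t\neq1$. For $2\le n<\infty$ and $t>0$, Ricard \cite{R} obtained
$$\Gamma_{t,n}\cong\begin{cases}
\Gamma_{1,n} & \text{if } t\in\Big[\frac n{n+\sqrt n},\frac n{n-\sqrt n}\Big],\\[4pt]
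\Gamma_{1,n}\oplus\B(\ell_2) & \text{otherwise.}
\end{cases}$$
His proof first constructs a normal representation of $\Gamma_{t,n}$ onto
$\Gamma_{1,n}$, using orthogonal polynomials and conditional freeness. The
law of the sum of the squares of the generators is then computed with
$R$-transforms, and three cases are distinguished. Outside the interval, an
eigenspace of this sum is determined. In the interior, the Tomita operator
is shown to be bounded. The endpoints are reached through a theorem on
conditionally free products. We know of no other proof; the later papers
\cite{CDR,CLR} deal with truncated or periodic weights.

The purpose of this note is to derive the whole theorem from one identity.
Up to a scalar, the $t$-gaussians are $x_i=Ds_iD$, where the $s_i$ are the
usual semicircular operators and $D$ rescales the vacuum vector. If $r_j$
are the right creation operators and $\alpha=\frac1t-1$, then
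$$x_iT=Ts_i\qquad\text{for}\qquad T=D\Big(1-\alpha\sum_{j=1}^n r_j^2\Big).$$
The operator $T$ is injective, and its range is dense exactly when $t$ is
in the closed interval above. In that case its polar part is a unitary that
conjugates $(s_i)$ to $(x_i)$. Otherwise $\ker T^*$ carries the summand
$\B(\ell_2)$. None of the tools just listed is needed, and the endpoints
require no separate treatment. We use only the polar decomposition and the
spectral theorem.

Several ingredients are borrowed. The commutation relation behind the
identity is the one that gives Voiculescu's dual system for semicircular
variables \cite{V}, and taking the polar part of an intertwiner is a
standard device. The vector $T\Omega$ is a multiple of the vector $\eta$ of
\cite{R}. Our way of recognizing $\B(\ell_2)$, through a simple eigenvalue
of $\sum x_i^2$ whose eigenvector is a projection of the vacuum, is also
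Ricard's. What we add is the operator $T$, and a norm identity that replaces
his three-step proof that the eigenvalue is simple.

Section 2 fixes the notation. Section 3 proves the theorem, and also
recovers from \cite{R} the values of $t$ for which the vacuum state is
faithful. Section 4, which is not needed for the theorem, lets the
parameter depend on the generator.

\section{Basics}

Fix $t>0$ and $2\le n<\infty$, and put
$$\theta=\frac1{\sqrt t},\qquad \alpha=\theta^2-1.$$
Taking inverses, we see that
$$t\in\Big[\frac n{n+\sqrt n},\frac n{n-\sqrt n}\Big]
\quad\Longleftrightarrow\quad n\alpha^2\le1.$$

Let $\F$ be the Hilbert space with an orthonormal basis $(e_w)$ indexed by
the words in the letters $1,\dots,n$. It is graded by the length of words.
The empty word gives the vacuum vector $\Omega$ and the vacuum state
$\phi=\la\,\cdot\,\Omega,\Omega\ra$. We write $P$ and $Q$ for the orthogonal
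projections onto $\C\Omega$ and onto the span of $e_1,\dots,e_n$. Set
$$l_ie_w=e_{iw},\qquad r_ie_w=e_{wi},\qquad s_i=l_i+l_i^*,\qquad
D=1+(\theta-1)P.$$
The operator $D$ is positive and invertible, and $D^2=1+\alpha P$.

The $t$-deformed Fock space is
$\C\Omega\oplus\bigoplus_{k\ge1}(\C^n)^{\otimes k}$, with the scalar product
of the $k$-th summand multiplied by $t^{k-1}$. We identify it with $\F$
through $e_{i_1\dots i_k}=t^{-(k-1)/2}e_{i_1}\otimes\dots\otimes e_{i_k}$.
Tensoring on the left by $e_i$ then sends $\Omega$ to $e_i$, and $e_w$ to
$\sqrt t\,e_{iw}$ if $w$ is not empty. So this creation operator is
$\sqrt t\,l_iD=\sqrt t\,Dl_iD$. By definition, the $t$-gaussian $s_i^t$ is
the sum of this operator and its adjoint. Hence
$$\Gamma_{t,n}=\{x_1,\dots,x_n\}'',\qquad\text{where}\quad
x_i=\theta s_i^t=Ds_iD.$$
For $k\ge1$, the vector $x_{i_1}\cdots x_{i_k}\Omega$ is
$\theta e_{i_1\dots i_k}$ plus terms of lower degree. Therefore $\Omega$ is
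cyclic for $\Gamma_{t,n}$.

For $t=1$, Voiculescu's theorem \cite{VDN} says that
$\Gamma_{1,n}=\{s_1,\dots,s_n\}''$ is isomorphic to $L(\mathbb F_n)$ and
that $\phi$ is a faithful trace on it. We shall use it only for the last
assertion of Theorem \ref{inside}.

\begin{lemma}\label{basic}
Let $L=\sum_j l_j^2$ and $R=\sum_j r_j^2$.
\begin{enumerate}
\item[(i)] $L^*L=R^*R=n$, and $1-zL$ and $1-zR$ are injective for all
$z\in\C$.
\item[(ii)] $s_iR-Rs_i=s_iP$ for all $i$.
\item[(iii)] $\sum_i s_i^2=n+1-P+L+L^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations $l_i^*l_j=r_i^*r_j=\delta_{ij}$ and $\sum_i l_il_i^*=1-P$ give
(iii) and the first part of (i). As $L$ and $R$ raise the degree, $1-zL$
and $1-zR$ leave the lowest nonzero homogeneous component of a vector
unchanged, so they are injective.

The operator $r_j$ commutes with $l_i$. It also commutes with $l_i^*$ on
nonempty words, while $l_i^*r_j\Omega=\delta_{ij}\Omega$ and
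$l_i^*\Omega=0$. Thus $s_ir_j-r_js_i=\delta_{ij}P$, and
$s_iR-Rs_i=Pr_i+r_iP$. Finally $Pr_i=0$ and $r_iP=s_iP$.
\end{proof}

\section{The von Neumann algebra $\Gamma_{t,n}$}

\subsection{An intertwining operator}

Let
$$T=D(1-\alpha R)=D-\alpha R,\qquad K=\ker T^*.$$
By Lemma \ref{basic}(i), $T$ is injective.

\begin{lemma}\label{inter}
For all $i$, we have $x_iT=Ts_i$.
\end{lemma}

\begin{proof}
Since $DT=1+\alpha P-\alpha R$, Lemma \ref{basic}(ii) gives
\[x_iT=D(s_i+\alpha s_iP-\alpha s_iR)=D(s_i-\alpha Rs_i)=Ts_i.\qedhere\]
\end{proof}

\begin{cor}\label{polar}
In the polar decomposition $T=U|T|$, the operator $U$ is an isometry of
$\F$ onto $K^\perp$, and $x_iU=Us_i$ for all $i$. In particular $K$ reduces
$\Gamma_{t,n}$.
\end{cor}

\begin{proof}
As $T$ is injective, $|T|$ has dense range and $U$ is an isometry onto
$\overline{T\F}=K^\perp$. Lemma \ref{inter} and its adjoint give
$T^*Ts_i=T^*x_iT=s_iT^*T$. So $|T|$ commutes with $s_i$, and
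$(x_iU-Us_i)|T|=x_iT-Ts_i=0$. Hence $x_iU=Us_i$, and $K^\perp$ is invariant
under the self-adjoint operators $x_i$.
\end{proof}

\begin{lemma}\label{dim}
If $n\alpha^2\le1$, then $K=\{0\}$. If $n\alpha^2>1$, then $K$ is infinite
dimensional.
\end{lemma}

\begin{proof}
We have $DK=\ker(1-\alpha R^*)$. If $\alpha R^*\xi=\xi$, then
$\la\alpha R\xi,\xi\ra=\|\xi\|^2$, so
$$\|(1-\alpha R)\xi\|^2=(n\alpha^2-1)\|\xi\|^2.$$
When $n\alpha^2\le1$, this forces $(1-\alpha R)\xi=0$, and so $\xi=0$.

When $n\alpha^2>1$, write
$$1-\alpha R^*=-\alpha R^*\Big(1-\frac R{n\alpha}\Big).$$
The last factor is invertible because $\|R\|=\sqrt n<n|\alpha|$. So $K$ has
the same dimension as $\ker R^*$, which contains $e_w$ for every word $w$
ending with two different letters.
\end{proof}

\subsection{Case $t<n/(n+\sqrt n)$ or $t>n/(n-\sqrt n)$}

Here $n\alpha^2>1$. Let $q\in\Gamma_{t,n}'$ be the projection onto $K$, and
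let $\zeta=q\Omega$. Since $\Omega$ is cyclic, $\Gamma_{t,n}\zeta$ is dense
in $K$. In particular $\zeta\neq0$. Put
$$c=\sum_{i=1}^n x_i^2,\qquad
\lambda=\theta^2\Big(n+\frac1\alpha\Big)=n+1+n\alpha+\frac1\alpha.$$

\begin{lemma}\label{eigen}
The eigenspace of $c$ for $\lambda$ is $\C\zeta$.
\end{lemma}

\begin{proof}
From $x_i\Omega=\theta e_i$ and $x_ie_i=\theta\Omega+e_{ii}$, we get
$c\Omega=n\theta^2\Omega+\theta R\Omega$, that is
$$(\lambda-c)\Omega=\frac\theta\alpha\,(\theta\Omega-\alpha R\Omega)
=\frac\theta\alpha\,T\Omega.$$
As $qT=0$ and $q$ commutes with $c$, it follows that $c\zeta=\lambda\zeta$.

An eigenspace of dimension at least two would contain a nonzero vector
orthogonal to $\Omega$. So assume that $c\xi=\lambda\xi$ and $P\xi=0$; we
show that $\xi=0$. We have $D\xi=\xi$, hence
$$\|x_i\xi\|^2=\|Ds_i\xi\|^2=\|s_i\xi\|^2+\alpha|\la\xi,e_i\ra|^2.$$
Summing over $i$ and using Lemma \ref{basic}(iii), we obtain
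$$\lambda\|\xi\|^2=(n+1)\|\xi\|^2+2\operatorname{Re}\la L\xi,\xi\ra
+\alpha\|Q\xi\|^2.$$
We insert the value of $\lambda$ and multiply by $n\alpha$. Since $L^*L=n$,
the result is
$$n\alpha^2\|Q\xi\|^2
=(n^2\alpha^2+n)\|\xi\|^2-2n\alpha\operatorname{Re}\la L\xi,\xi\ra
=\|(n\alpha-L)\xi\|^2.$$
But $QL=0$, so the right-hand side is at least
$\|Q(n\alpha-L)\xi\|^2=n^2\alpha^2\|Q\xi\|^2$. As $n\ge2$, this gives
$Q\xi=0$. The identity now reads $(n\alpha-L)\xi=0$, and $\xi=0$ by Lemma
\ref{basic}(i).
\end{proof}

\begin{thm}\label{outside}
If $t\notin\big[\frac n{n+\sqrt n},\frac n{n-\sqrt n}\big]$, then
$\Gamma_{t,n}\cong\Gamma_{1,n}\oplus\B(\ell_2)$, and $\phi$ is not faithful
on $\Gamma_{t,n}$.
\end{thm}

\begin{proof}
By Lemma \ref{eigen}, the projection $p$ onto $\C\zeta$ is a spectral
projection of $c$, so it lies in $\Gamma_{t,n}$. For $a,b\in\Gamma_{t,n}$,
we have $apb^*=\|\zeta\|^{-2}\la\,\cdot\,,b\zeta\ra\,a\zeta$. Since
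$\Gamma_{t,n}\zeta$ is dense in $K$, these operators span a weakly dense
subspace of $q\B(\F)q=\B(K)$. Thus $\B(K)\subset\Gamma_{t,n}$. In particular
$q$ is a central projection of $\Gamma_{t,n}$, and
$$\Gamma_{t,n}=(1-q)\Gamma_{t,n}\oplus\B(K).$$
The first summand is generated by the restrictions of the $x_i$ to
$K^\perp$, so it is $U\Gamma_{1,n}U^*$ by Corollary \ref{polar}. The second
is isomorphic to $\B(\ell_2)$ by Lemma \ref{dim}. Finally
$p\Omega=pq\Omega=\zeta$, so the nonzero projection $q-p$ vanishes on
$\Omega$.
\end{proof}

\subsection{Case $n/(n+\sqrt n)\le t\le n/(n-\sqrt n)$}

\begin{thm}\label{inside}
If $t\in\big[\frac n{n+\sqrt n},\frac n{n-\sqrt n}\big]$, then $U$ is
unitary and $s_i^t=\sqrt t\,Us_iU^*$ for all $i$. Hence
$\Gamma_{t,n}\cong\Gamma_{1,n}$, and the same holds for the $C^*$-algebras
generated by the two families. Moreover $\phi$ is faithful on
$\Gamma_{t,n}$.
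\end{thm}

\begin{proof}
Here $K=\{0\}$ by Lemma \ref{dim}, so Corollary \ref{polar} gives everything
but the last assertion. Let $a=UbU^*$ with $b\in\Gamma_{1,n}$, and assume
that $a\Omega=0$. As $|T|$ commutes with $b$, we have $T^*a=bT^*$. Since
$T^*\Omega=\theta\Omega$, we get $b\Omega=0$. So $b=0$, because $\phi$ is
faithful on $\Gamma_{1,n}$.
\end{proof}

\section{A generalization}

The construction of $T$ does not depend on the symmetry between the
generators. Given $t_1,\dots,t_n>0$, put $\theta_i=1/\sqrt{t_i}$,
$\alpha_i=\theta_i^2-1$ and $D_i=1+(\theta_i-1)P$. We now let
$x_i=\theta_is_i^{t_i}=D_is_iD_i$.

\begin{prop}
If $\sum_i\alpha_i^2\le1$, then $(x_1,\dots,x_n)$ is unitarily equivalent
to $(s_1,\dots,s_n)$.
\end{prop}

\begin{proof}
Define an invertible operator $E$ by $E\Omega=\Omega$ and
$Ee_{wj}=\theta_j^{-1}e_{wj}$, for all words $w$ and letters $j$. Then
$x_iE=Es_i(1+\alpha_iP)$. Indeed, both sides send $\Omega$ to $\theta_ie_i$
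and $e_j$ to $\theta_j^{-1}e_{ij}+\delta_{ij}\Omega$, and on longer words
$x_i$ acts as $s_i$ and preserves the last letter.

Let $A=\sum_j\alpha_jr_j^2$. As in Lemma \ref{basic}, $1-A$ is injective,
$A^*A=\sum_j\alpha_j^2$ and $s_iA-As_i=\alpha_is_iP$. Since $PA=0$,
$$x_iE(1-A)=E(s_i+\alpha_is_iP-s_iA)=E(1-A)s_i.$$
If $A^*\xi=\xi$, then $\|(1-A)\xi\|^2=(\sum_j\alpha_j^2-1)\|\xi\|^2\le0$, so
$\xi=0$. Thus $E(1-A)$ is injective with dense range. By the proof of
Corollary \ref{polar}, its polar part is the required unitary.
\end{proof}

\end{document}
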